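\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{div}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\cH{\mathcal{H}}
\def\kbar{\bar\kappa}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title[Curves with one place at infinity on homology planes]{Curves with one place at infinity on homology planes:\\ a problem of Zaidenberg}
\author{Claude}
\date{Autonomous unpublished manuscript}

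\begin{document}

\begin{abstract}
In this paper we prove that a homology plane of log general type contains no algebraic curve with one place at infinity, of any genus and with any singularities. This solves a problem posed by Zaidenberg for contractible surfaces. In particular, every morphism from the affine line to such a surface is constant. The proof shows that the volume form has a non-zero period at infinity, whereas the fibers of the equation of a one-place curve would force all such periods to vanish. The same method shows that $\CC^2$ is the only homology plane which is the complement of an irreducible curve in a normal projective surface. Examples obtained by removing a nodal fiber from a pencil of cubics show that the main result fails for $\QQ$-homology planes.
\end{abstract}

\maketitle

\section{Introduction}

Since Ramanujam~\cite{Ram} found a smooth contractible surface other than $\CC^2$, a recurring theme in affine geometry has been to measure how far such a surface is from the plane by the curves it contains. The natural setting is that of \emph{homology planes}, that is, smooth connected complex algebraic surfaces $X$ with $H_i(X,\ZZ)=0$ for all $i>0$. Apart from $\CC^2$, they have logarithmic Kodaira dimension $\kbar(X)=1$ or $\kbar(X)=2$. In the latter case, which includes Ramanujam's surface, $X$ is said to be of \emph{log general type}.

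The basic result in this direction is due to Zaidenberg~\cite{Zai87} and Miyanishi--Tsunoda~\cite{MT}: a homology plane of log general type contains no curve isomorphic, or even homeomorphic, to $\CC$. By contrast, a homology plane with $\kbar=1$ contains exactly one copy of $\CC$ (see~\cite{GM,Zai87,GP}).

After the affine line, the simplest affine curves are those with \emph{one place at infinity}, that is, the irreducible curves whose normalization is a compact Riemann surface with one point removed. They are abundant in $\CC^2$, where they are the subject of the Abhyankar--Moh theory. In~\cite[Problem~2]{Zai05}, Zaidenberg asked whether the set of curves with one place at infinity on a smooth contractible surface of log general type is finite, and whether it can be non-empty. The proof in~\cite{MT} does not extend to these curves. It rests on the logarithmic Bogomolov--Miyaoka--Yau inequality, which is violated by the complement of a contractible curve because its Euler characteristic is zero. If the curve has positive genus or a node, then its complement has positive Euler characteristic.

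The main result of this paper answers both questions. It is proved in section~\ref{sec:general-type}.

\begin{thm}\label{thm:main}
A homology plane of log general type contains no curve with one place at infinity.
\end{thm}

A non-constant morphism from $\CC$ to an affine variety is finite, and its image has one place at infinity. Hence the theorem of Zaidenberg and Miyanishi--Tsunoda extends from injective morphisms to arbitrary ones.

\begin{cor}\label{cor:rigid}
Every morphism from $\CC$ to a homology plane of log general type is constant.
\end{cor}

The proof has two independent parts. In section~\ref{sec:pencils} we show that, if one fiber of a function on a homology plane is a reduced curve with one place at infinity, then so are all the others (Proposition~\ref{prop:pencil}). For $\CC^2$ this is a theorem of Moh~\cite{Moh}.

In section~\ref{sec:periods} we study the nowhere vanishing $2$-form $\omega$ on a homology plane of log general type. A primitive of $\omega$ has well-defined residues along a certain part $D_+$ of the boundary, where $\omega$ has no poles. The vanishing theorems of Kawamata--Viehweg and Bogomolov--Sommese imply that these residues are not all zero (Proposition~\ref{prop:periods}). By Stokes' theorem, this restricts the way in which any curve can go to infinity (Theorem~\ref{thm:branch}). The fibers from section~\ref{sec:pencils} cannot all satisfy this restriction.

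In section~\ref{sec:kappa-one} we complete the picture by treating the case $\kbar=1$, where the curves with one place at infinity turn out to be the fibers of a single function (Proposition~\ref{prop:kappa-one}). For contractible surfaces this case overlaps with the study of morphisms into such surfaces by Kaliman and Makar-Limanov~\cite{KML}. Together, the two cases give the following characterizations of the plane, proved in section~\ref{sec:plane}.

\begin{thm}\label{thm:plane}
For a homology plane $X$, the following are equivalent:
\begin{enumerate}
\item\label{pl1} $X\cong\CC^2$.
\item\label{pl2} $X$ contains two distinct curves with one place at infinity which intersect.
\item\label{pl3} $X$ is the complement of an irreducible curve in a normal projective surface.
\end{enumerate}
\end{thm}

No restriction is imposed on the singularities in~\eqref{pl3}. For the compactifications of $\CC^2$ of this kind, see Mondal~\cite{Mon}.

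Finally, the theorem of Miyanishi--Tsunoda also holds for $\QQ$-homology planes, where only the rational homology is required to vanish. In section~\ref{sec:examples} we show that Theorem~\ref{thm:main} and Corollary~\ref{cor:rigid} both fail for these surfaces.

\section{Preliminaries}

\subsection{Homology planes}
Curves are always closed algebraic curves. By a \emph{completion} of a smooth surface $X$ we mean a pair $(V,D)$, where $V$ is a smooth projective surface, $D$ is a reduced simple normal crossing divisor, and $X=V\setminus D$. The closure in $V$ of a curve $C\subset X$ is denoted by $\overline C$. The following facts go back to Ramanujam~\cite{Ram} and Fujita~\cite[\S 2]{Fuj}; see also~\cite[Ch.~3, \S 4]{Miy}.

\begin{prop}\label{prop:basic}
A homology plane $X$ is affine, the ring $\cO(X)$ is factorial, and its units are constant. If $(V,D)$ is a completion of $X$, then $D$ is a connected tree of smooth rational curves, and its components form a basis of $\Pic(V)=H^2(V,\ZZ)$. In particular, the intersection matrix of $D$ is unimodular.
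\end{prop}

\begin{thm}\label{thm:known}
Let $X$ be a homology plane.
\begin{enumerate}
\item\label{kn1} If $\kbar(X)\leq 0$, then $X\cong\CC^2$ \textup{(\cite{MS,Fuj})}.
\item\label{kn2} If $\kbar(X)=1$, then $X$ contains a unique curve isomorphic to $\CC$ \textup{(\cite{GM,Zai87})}.
\item\label{kn3} If $\kbar(X)=2$, then $X$ contains no curve isomorphic to $\CC$ \textup{(\cite{Zai87,MT})}. Moreover, if $(V_0,D_0)$ is a minimal completion of $X$, then the negative part $N_0$ of the Zariski decomposition of $K_{V_0}+D_0$ satisfies $0\leq N_0\leq D_0$.
\end{enumerate}
\end{thm}

\begin{rem}
The second assertion in~\eqref{kn3} follows from the first by the theory of peeling (\cite[(6.20)]{Fuj}, \cite[Ch.~2, \S 3]{Miy}). Indeed, since $D_0$ is connected and minimal, either $N_0$ is the bark of $D_0$, which is supported on $D_0$ and has coefficients less than one, or there is a $(-1)$-curve not contained in $D_0$ whose intersection number with $D_0$ is at most one. As $X$ is affine, such a curve would give a copy of $\CC$ in $X$.
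\end{rem}

We will use the following standard fact several times: if $M$ is the intersection matrix of a connected curve on a smooth projective surface and $M$ is negative definite, then all the entries of $-M^{-1}$ are positive.

\subsection{The positive part of the boundary}\label{sec:positive}
Let $X$ be a homology plane of log general type. Since $\Pic(X)=0$, there is a nowhere vanishing algebraic $2$-form $\omega$ on $X$. Fix a minimal completion $(V_0,D_0)$, and let
$$
P_0:=\Div(\omega)+D_0-N_0.
$$
This $\QQ$-divisor represents the positive part of $K_{V_0}+D_0$, so it is nef and $P_0^2>0$. By Theorem~\ref{thm:known}\eqref{kn3}, it is supported on $D_0$. Note that it need not be effective.

\begin{notation}\label{not:P}
Let $(V,D)$ be a completion of $X$ which dominates $(V_0,D_0)$, that is, the identity of $X$ extends to a morphism $\sigma:V\to V_0$. We write
$$
P:=\sigma^*P_0,\qquad L:=\lceil P\rceil,
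$$
and we let $D_+$ be the union of the components of $D$ whose coefficient in $P$, or equivalently in $L$, is positive.
\end{notation}

\begin{lemma}\label{lem:P}
With Notation~\ref{not:P}, the following hold:
\begin{enumerate}
\item\label{P1} $\omega$ is a global section of $\Omega^2_V(\log D)\otimes\cO_V(-L)$.
\item\label{P2} $D_+$ is non-empty and connected.
\item\label{P3} If $C\subset X$ has one place at infinity, then $P\cdot\overline C>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pull-back of a logarithmic form is logarithmic, so on $V$ we have $\Div(\omega)+D\geq\sigma^*(P_0+N_0)\geq P$. The left-hand side is an integral divisor, and~\eqref{P1} follows.

Write $P=Q_1+\dots+Q_k-P_-$, where the $Q_i$ are the parts of $P$ supported on the connected components of $D_+$, and $P_-$ is effective. Since $P$ is nef,
$$
Q_i^2=Q_i\cdot P+Q_i\cdot P_-\geq Q_i\cdot P\geq 0,
\qquad
\sum_i Q_i\cdot P=P^2+P_-\cdot P>0.
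$$
Hence $k\geq 1$, and we may assume $Q_1^2>0$. If $k\geq 2$, then $Q_1\cdot Q_2=0$, and the Hodge index theorem gives $Q_2^2<0$, a contradiction. This proves~\eqref{P2}.

For~\eqref{P3}, let $\Gamma$ be the closure of $C$ in $V_0$, so that $P\cdot\overline C=P_0\cdot\Gamma\geq 0$. Suppose that $P_0\cdot\Gamma=0$. Then $\Gamma^2<0$ by the Hodge index theorem, and $K_{V_0}\cdot\Gamma=-(D_0-N_0)\cdot\Gamma\leq 0$. By adjunction, $\Gamma$ is a smooth rational curve. Thus $C\cong\CC$, contrary to Theorem~\ref{thm:known}\eqref{kn3}.
\end{proof}

\begin{dfn}\label{dfn:branch}
A \emph{branch} of $D$ is a connected component of the union of those components of $D$ which are not contained in $D_+$. Since $D$ is a tree and $D_+$ is connected, each branch $B$ meets $D_+$ at exactly one point $p_B$. We denote by $E_B\subset D_+$ and $E'_B\subset B$ the two components of $D$ through $p_B$.
\end{dfn}

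\subsection{Vanishing theorems}
Both parts of the next statement can be found in~\cite[\S 5 and \S 6]{EV}.

\begin{thm}\label{thm:vanishing}
Let $V$ be a smooth projective surface and $D$ a simple normal crossing divisor on $V$.
\begin{enumerate}
\item \textup{(Kawamata--Viehweg)} If $P$ is a nef $\QQ$-divisor supported on $D$ and $P^2>0$, then $H^1(V,\cO_V(-\lceil P\rceil))=0$.
\item \textup{(Bogomolov--Sommese)} If $L$ is a big divisor, then $H^0(V,\Omega^1_V(\log D)\otimes\cO_V(-L))=0$.
\end{enumerate}
\end{thm}

\section{Pencils of curves with one place at infinity}\label{sec:pencils}
In this section $X$ is an arbitrary homology plane and $C\subset X$ is a curve with one place at infinity. The goal is to describe all the fibers of an equation of $C$.

\begin{notation}\label{not:pencil}
Let $f\in\cO(X)$ be a generator of the ideal of $C$, and let $(V,D)$ be any completion on which $f$ extends to a morphism $\bar f:V\to\PP^1$. For $t\in\PP^1$ we write $F_t:=\bar f^*(t)$. Note that $F_\infty$ is supported on $D$. For $t\in\CC$ we denote by $C_t$ the divisor of $f-t$ on $X$, so that $F_t=\overline C_t+Z_t$, with $Z_t$ supported on $D$. A component of $D$ is \emph{horizontal} if $\bar f$ is not constant on it.
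\end{notation}

\begin{prop}\label{prop:pencil}
With Notation~\ref{not:pencil}, the following hold:
\begin{enumerate}
\item\label{pen1} $D$ has exactly one horizontal component $S$, and $S\cdot F_\infty=1$.
\item\label{pen2} If $t\in\CC$ and $Z_t\neq 0$, then the support of $Z_t$ is connected and meets $S$. Its intersection matrix $M_t$ is negative definite, and the entries of $-M_t^{-1}$ are positive integers.
\item\label{pen3} $\overline C_t\cdot D=1$ for every $t\in\CC$. In particular, $C_t$ is a reduced irreducible curve with one place at infinity.
\end{enumerate}
\end{prop}

\begin{proof}
We first check that $\bar f$ has connected fibers. Since $\Pic(V)$ is discrete, its Stein factorization has the form $V\to\PP^1\xrightarrow{\varphi}\PP^1$. The image of $X$ under the first map avoids $\varphi^{-1}(\infty)$, and $X$ has no non-constant units, so $\varphi^{-1}(\infty)$ is a single point. Hence we may write $f=\varphi(g)$, where $\varphi$ is a polynomial and $g\in\cO(X)$. As $f$ is irreducible in $\cO(X)$, we get $\deg\varphi=1$.

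There is at least one horizontal component, because $X$ contains no complete curve. The set $F_0\cap D$ is connected, since $F_0$ is connected and $\overline C$ meets $D$ at only one point. Each horizontal component meets the two disjoint connected subsets $F_0\cap D$ and $F_\infty$ of $D$. Two horizontal components would therefore produce a cycle in $D$, so there is only one, say $S$.

Let $e=S\cdot F_\infty$. The intersection number of $F_\infty$ with any component of $D$ is $0$ or $e$. By unimodularity, all the multiplicities of $F_\infty$ are divisible by $e$. We now use the classical fact that a simply connected fiber cannot be multiple. If $\Delta$ is a small disc around $\infty$, then $\bar f^{-1}(\Delta)$ has the homotopy type of $F_\infty$, so it is simply connected. Hence $1/f=u^e$ for a holomorphic function $u$ on $\bar f^{-1}(\Delta)$. Since $u$ is an open map, it takes exactly $e$ values on each fiber close to $F_\infty$ and different from it. These fibers are connected, so $e=1$. This proves~\eqref{pen1}.

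Suppose that $Z_t\neq 0$. Since $D$ is connected, each connected component of $Z_t$ meets $S$. From $S\cdot F_t=1$ it follows that $Z_t$ is connected, that $S$ meets a component $E_0$ of multiplicity one in $Z_t$, and that $S\cdot\overline C_t=0$. Also, $C_t\neq 0$ because $f-t$ is not a unit. Thus $M_t$ is negative definite by Zariski's lemma, and the entries of $-M_t^{-1}$ are positive.

To see that they are integers, fix a component $E$ of $Z_t$. By unimodularity, there is an integral divisor $W_E$ supported on $D$ such that $W_E\cdot E=-1$ and $W_E\cdot E'=0$ for every other component $E'$ of $D$. The coefficient of $S$ in $W_E$ equals $W_E\cdot F_\infty$, which is zero. Hence the coefficients of $W_E$ along $Z_t$ form the column of $-M_t^{-1}$ indexed by $E$. This proves~\eqref{pen2}.

Finally, if $Z_t=0$, then $\overline C_t\cdot D=F_t\cdot S=1$. If $Z_t\neq 0$, then $Z_t\cdot E=-\overline C_t\cdot E$ for every component $E$ of $Z_t$. Solving this system for the multiplicity of $E_0$, we obtain
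$$
1=\sum_{E\subset Z_t}(-M_t^{-1})_{E_0,E}\,(\overline C_t\cdot E)\geq\sum_{E\subset Z_t}\overline C_t\cdot E=\overline C_t\cdot D.
$$
Every component of $\overline C_t$ meets $D$, so~\eqref{pen3} follows.
\end{proof}

\section{Periods of the volume form at infinity}\label{sec:periods}
Throughout this section $X$ is a homology plane of log general type, and we use Notation~\ref{not:P}. Since $X$ is affine and $H^2(X,\CC)=0$, the algebraic de Rham theorem~\cite{Gro} provides an algebraic $1$-form $\eta$ on $X$ such that $d\eta=\omega$. The purpose of this section is to define residues of $\eta$ along $D_+$, to show that they are not all zero, and to deduce a restriction on the curves in $X$.

\subsection{A twisted logarithmic complex}
We work in the analytic topology of $V$; by GAGA, Theorem~\ref{thm:vanishing} remains valid there. Consider the complexes of sheaves
$$
\cK^\bullet:=\Omega^\bullet_V(\log D)\otimes\cO_V(-L)\ \subset\ \cM^\bullet:=\Omega^\bullet_V(*D),
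\qquad \cQ^\bullet:=\cM^\bullet/\cK^\bullet,
$$
where $\cM^\bullet$ consists of the meromorphic forms with poles only along $D$. The exterior derivative preserves $\cK^\bullet$ because $L$ is supported on $D$. The following computation is standard (cf.~\cite[\S 2]{EV}), and we include the short proof.

\begin{lemma}\label{lem:local}
One has $\cH^0(\cM^\bullet)=\CC_V$, and residues give an isomorphism $\cH^1(\cM^\bullet)\cong\bigoplus_{E}\CC_E$, where $E$ runs over the components of $D$. Moreover:
\begin{enumerate}
\item If $x\in D_+$, then the stalk complex $\cK^\bullet_x$ is exact.
\item If $x\notin D_+$, then $\cK^\bullet_x\to\cM^\bullet_x$ is a quasi-isomorphism.
\end{enumerate}
Consequently, $\cH^q(\cQ^\bullet)$ is the restriction of $\cH^q(\cM^\bullet)$ to $D_+$, for every $q$.
\end{lemma}

\begin{proof}
Choose coordinates $z_1,z_2$ at $x$ such that $D=\{z_1\cdots z_r=0\}$, where $0\leq r\leq 2$, and let $l_i$ be the coefficient of $\{z_i=0\}$ in $L$. Write forms in terms of $dz_i/z_i$ for $i\leq r$ and $dz_i$ for $i>r$, and expand their coefficients in monomials $z_1^{a_1}z_2^{a_2}$. Then $\cK^\bullet_x$ is defined by the conditions $a_i\geq l_i$ for $i\leq r$.

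For $i\leq r$, the Lie derivative along $z_i\,\partial/\partial z_i$ multiplies each term by $a_i$. It is therefore invertible on the direct summand formed by the terms with $a_i\neq 0$. By Cartan's formula it is also null-homotopic, since contraction with this vector field preserves both complexes and their summands. Hence each of $\cK^\bullet_x$ and $\cM^\bullet_x$ has the same cohomology as its summand $a_1=\dots=a_r=0$.

For $\cM^\bullet_x$, the Poincar\'e lemma shows that this cohomology is the exterior algebra on $dz_1/z_1,\dots,dz_r/z_r$. For $\cK^\bullet_x$, the summand is zero if some $l_i$ is positive, and otherwise it coincides with that of $\cM^\bullet_x$.
\end{proof}

\subsection{Non-vanishing of the periods}
Let $I$ be the set of components of $D$ which meet $D_+$. It consists of the components of $D_+$ and the curves $E'_B$ of Definition~\ref{dfn:branch}. For $E\in I$, the set $E\cap D_+$ is either $E$ or a point. Thus Lemma~\ref{lem:local} gives
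$$
H^0(V,\cH^1(\cQ^\bullet))=\CC^I.
$$
By Lemma~\ref{lem:P}\eqref{P1}, $d\eta$ is a section of $\cK^2$, so $\eta$ defines a closed section of $\cQ^1$.

\begin{dfn}
The \emph{periods at infinity} of $\omega$ are the coordinates $(\theta_E)_{E\in I}$ of the class of $\eta$ in $H^0(V,\cH^1(\cQ^\bullet))$.
\end{dfn}

In concrete terms, at a point $x\in D_+$ the form $\omega$ has a local primitive $\eta_x\in\cK^1_x$, and $\theta_E$ is the residue of the closed form $\eta-\eta_x$ along a component $E$ through $x$. In particular, let $B$ be a branch, and let $z,w$ be coordinates at $x=p_B$ such that $E_B=\{z=0\}$ and $E'_B=\{w=0\}$. Then
\begin{equation}\label{eq:local}
\eta=\eta_x+\theta_{E_B}\frac{dz}{z}+\theta_{E'_B}\frac{dw}{w}+d\psi,
\qquad \eta_x\in\cK^1_x,\quad \psi\in\cM^0_x.
\end{equation}

\begin{prop}\label{prop:periods}
The periods $\theta_E$ are not all zero. They satisfy
\begin{equation}\label{eq:harmonic}
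\sum_{E'\in I}\theta_{E'}\,(E'\cdot E)=0\qquad\text{for every component $E$ of $D_+$.}
\end{equation}
\end{prop}

\begin{proof}
Consider the spectral sequence $E_1^{p,q}=H^q(V,\cK^p)\Rightarrow\HH^{p+q}(V,\cK^\bullet)$. The only differentials which arrive at the position $(2,0)$ start at the positions $(1,0)$ and $(0,1)$. Since $P$ is nef with $P^2>0$, and $L\geq P$ is big, Theorem~\ref{thm:vanishing} gives $H^0(V,\cK^1)=H^1(V,\cK^0)=0$. Hence $H^0(V,\cK^2)$ injects into $\HH^2(V,\cK^\bullet)$, and the class of $\omega$ in this group is non-zero.

The connecting morphism $\HH^1(V,\cQ^\bullet)\to\HH^2(V,\cK^\bullet)$ sends the class of $\eta$ to the class of $d\eta=\omega$. Therefore $[\eta]\neq 0$ in $\HH^1(V,\cQ^\bullet)$.

By Lemma~\ref{lem:local}, the second hypercohomology spectral sequence of $\cQ^\bullet$ yields an exact sequence
$$
H^1(D_+,\CC)\longrightarrow\HH^1(V,\cQ^\bullet)\longrightarrow\CC^I\xrightarrow{\ d_2\ }H^2(D_+,\CC),
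$$
in which $[\eta]$ is mapped to $\theta=(\theta_E)$. As $D_+$ is a tree of rational curves, $H^1(D_+,\CC)=0$. Hence $\theta\neq 0$, and $d_2(\theta)=0$.

It remains to identify $d_2$. The corresponding differential for $\cM^\bullet$ is the Gysin map $\bigoplus_E\CC\to H^2(V,\CC)$, which sends $(c_E)$ to the class of $\sum c_EE$, up to a universal non-zero factor. By naturality with respect to $\cM^\bullet\to\cQ^\bullet$, and up to the same factor, $d_2(\theta)$ is the restriction to $D_+$ of the class of $\sum_{E'\in I}\theta_{E'}E'$. Its vanishing is~\eqref{eq:harmonic}.
\end{proof}

\subsection{Curves which avoid a branch}
We say that a non-zero function $h\in\cO(X)$ \emph{avoids} a branch $B$ if the closure of $\{h=0\}\subset X$ in $V$ is disjoint from $B$. The next lemma is a topological form of Parshin's reciprocity law for residues on surfaces~\cite{Par}.

\begin{lemma}\label{lem:reciprocity}
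If $h$ avoids the branch $B$, then
$$
\theta_{E_B}\ord_{E'_B}(h)=\theta_{E'_B}\ord_{E_B}(h).
$$
\end{lemma}

\begin{proof}
Let $U=X\setminus\{h=0\}$. For each double point $p$ of $D$ lying on $B$, let $T_p\subset U$ be a small torus $\{|z|=|w|=\varepsilon\}$, where $D=\{zw=0\}$ near $p$. Let $E$ be a component of $B$, and remove from $E$ a small open disc around each double point of $D$. The boundary circles of a thin tubular neighborhood of $E$ over the remaining part form a compact oriented $3$-manifold. It is contained in $U$, because $h$ avoids $B$, and it gives a relation
$$
\sum_{p\in E}\pm[T_p]=0\quad\text{in } H_2(U,\ZZ).
$$
The tree $B$ is attached to the rest of $D$ only at $p_B$. Arguing by induction from its tips towards $p_B$, we obtain $[T_{p_B}]=0$.

The form $\eta\wedge dh/h$ is a holomorphic $2$-form on $U$, hence closed, so its integral over $T_{p_B}$ is zero. We compute this integral using~\eqref{eq:local}. Write $m=\ord_{E_B}(h)$ and $m'=\ord_{E'_B}(h)$. Near $p_B$ the function $h$ is $z^mw^{m'}$ times a unit, so $dh/h$ differs from $m\,dz/z+m'\,dw/w$ by a holomorphic form.

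The term $d\psi\wedge dh/h$ is exact near the torus. The term $\eta_x\wedge dh/h$ belongs to $\cK^2_x$. Since $E_B$ has positive coefficient in $L$, this term has no pole along $z=0$, and its integral vanishes by Cauchy's theorem. The remaining terms give
$$
0=\int_{T_{p_B}}\eta\wedge\frac{dh}{h}=(2\pi i)^2\left(\theta_{E_B}m'-\theta_{E'_B}m\right),
$$
as required.
\end{proof}

\begin{thm}\label{thm:branch}
There is a branch $B$ of $D$ such that every function $h$ which avoids $B$ satisfies $\ord_{E_B}(h)=\ord_{E'_B}(h)=0$.
\end{thm}

\begin{proof}
Suppose, on the contrary, that each branch $B$ is avoided by a function $h_B$ whose orders along $E_B$ and $E'_B$ are not both zero. By Lemma~\ref{lem:reciprocity}, there is $c_B\in\CC$ such that
\begin{equation}\label{eq:match}
\theta_{E_B}=c_B\ord_{E_B}(h_B),\qquad \theta_{E'_B}=c_B\ord_{E'_B}(h_B).
\end{equation}
Consider the divisor with complex coefficients
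$$
\Theta:=\sum_{E\subset D_+}\theta_E\,E+\sum_B\ \sum_{E\subset B}c_B\ord_E(h_B)\,E.
$$
By~\eqref{eq:match}, the coefficient of $E$ in $\Theta$ is $\theta_E$ for every $E\in I$. Proposition~\ref{prop:periods} then shows that $\Theta\neq 0$, and that $\Theta\cdot E=0$ for every component $E$ of $D_+$.

Now let $E$ be a component of a branch $B$. The components of $D$ which meet $E$ lie in $B\cup E_B$, and $h_B$ avoids $B$. By~\eqref{eq:match}, $\Theta$ coincides with $c_B\Div(h_B)$ in a neighborhood of $E$, where the divisor is taken on $V$. Hence $\Theta\cdot E=0$ as well. Thus $\Theta$ is a non-zero vector in the kernel of the intersection matrix of $D$, which contradicts Proposition~\ref{prop:basic}.
\end{proof}

\section{Curves with one place at infinity on homology planes}

\subsection{Log general type}\label{sec:general-type}
We can now combine the two previous sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
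Suppose that $X$ is a homology plane of log general type, and that $C\subset X$ has one place at infinity. Let $f$ generate the ideal of $C$. Choose a completion $(V,D)$ which dominates $(V_0,D_0)$ and on which $f$ extends to a morphism to $\PP^1$. Then Notations~\ref{not:P} and~\ref{not:pencil} both apply. Let $B$ be the branch given by Theorem~\ref{thm:branch}.

Let $t\in\CC$. By Proposition~\ref{prop:pencil}\eqref{pen3}, $C_t$ has one place at infinity and $\overline C_t\cdot D=1$. So $\overline C_t$ meets exactly one component of $D$, and the coefficient of this component in $P$ is $P\cdot\overline C_t$. This number is positive by Lemma~\ref{lem:P}\eqref{P3}. Hence the component lies in $D_+$, and $f-t$ avoids $B$.

It follows that $\ord_{E_B}(f-t)=\ord_{E'_B}(f-t)=0$ for every $t\in\CC$. In other words, neither $E_B$ nor $E'_B$ is contained in a fiber of $\bar f$, including the fiber over $\infty$. Thus $D$ has two horizontal components, which contradicts Proposition~\ref{prop:pencil}\eqref{pen1}.
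\end{proof}

\begin{rem}
By Corollary~\ref{cor:rigid}, if $X$ is a homology plane of log general type and $Y$ is a variety, then every morphism $Y\times\CC\to X$ factors through $Y$. That is, $X$ is $\mathbb{A}^1$-rigid in the sense of Morel and Voevodsky~\cite{MV}. The weaker fact that $X$ is not $\mathbb{A}^1$-contractible follows from the work of Choudhury and Roy~\cite{CR}.
\end{rem}

\subsection{Logarithmic Kodaira dimension one}\label{sec:kappa-one}
The following criterion detects the plane among the homology planes which contain a line.

\begin{lemma}\label{lem:line}
With Notation~\ref{not:pencil}, assume that $C\cong\CC$, and let $S$ be the horizontal component of $D$. Suppose that there is a non-constant $h\in\cO(X)$ such that the closure of $\{h=0\}$ meets $D$ only in $F_\infty\setminus S$. Then $X\cong\CC^2$.
\end{lemma}

\begin{proof}
Let $H$ be the closure of the divisor of $h$ on $X$. Intersecting the divisor of $h$ on $V$ with $F_\infty$, we see that $h$ has a pole of order $n=H\cdot F_\infty>0$ along $S$.

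Let $\Sigma=F_0\cap D$. This set is the support of $Z_0$, or a point of $S$ if $Z_0=0$, so it is connected and simply connected. By Proposition~\ref{prop:pencil}\eqref{pen2}, there is a unique divisor $W$ supported on $Z_0$ with $(S+W)\cdot E=0$ for every component $E$ of $Z_0$, and its coefficients along $Z_0$ are positive integers. Since $H$ does not meet $\Sigma$, the divisor of $1/h$ near $\Sigma$ is $n(S+W)$. Hence, on a simply connected neighborhood $U$ of $\Sigma$, we can write $1/h=u^n$, where $u$ is holomorphic with divisor $S+W$.

Near $F_0$, the function $h$ is a holomorphic map to $\PP^1$, and $\Sigma=F_0\cap\{h=\infty\}$. So for $R$ large and $\varepsilon$ small, the set $\{|f|\leq\varepsilon,\ |h|\geq R\}$ is contained in $U$. We may also assume that $F_t$ is smooth and $Z_t=0$ for $0<|t|\leq\varepsilon$. For such $t$, the function $u$ maps $F_t\cap\{|h|>R\}$ properly to the disc of radius $R^{-1/n}$. It has a single zero there, which is simple. Hence $F_t\cap\{|h|>R\}$ is an open disc.

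On the other hand, $h$ restricts to a non-constant polynomial on $C\cong\CC$. If $R$ exceeds the moduli of its critical values, then $C$ is transversal to $\{|h|=R\}$, and $C\cap\{|h|\leq R\}$ is a closed disc. The set $\{|f|\leq\varepsilon,\ |h|\leq R\}$ is a compact subset of $X$, and $f$ is a submersion along $C$. By Ehresmann's theorem, $F_t\cap\{|h|\leq R\}$ is a closed disc for all small $t$.

Therefore the general fiber of $\bar f$ is a sphere, and the general fiber of $f$ is isomorphic to $\CC$. This implies $\kbar(X)=-\infty$, and Theorem~\ref{thm:known}\eqref{kn1} applies.
\end{proof}

\begin{prop}\label{prop:kappa-one}
Let $X$ be a homology plane with $\kbar(X)=1$, and let $f$ generate the ideal of the unique curve in $X$ isomorphic to $\CC$. Then the curves in $X$ with one place at infinity are exactly the fibers of $f$.
\end{prop}

\begin{proof}
All the fibers of $f$ have one place at infinity by Proposition~\ref{prop:pencil}. Conversely, let $g$ generate the ideal of a curve $C'$ with one place at infinity. Choose a completion on which both $f$ and $g$ extend to morphisms to $\PP^1$. Let $F_\infty$ and $G_\infty$ be their fibers over $\infty$, and let $S$ and $S'$ be the respective horizontal components.

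If $S=S'$, then $F_\infty$ and $G_\infty$ have the same intersection number with each component of $D$, so they are equal. Hence $\overline{C'}\cdot F_\infty=0$, and $C'$ is a fiber of $f$.

Suppose that $S\neq S'$. Then $F_\infty\cdot S=1$ and $G_\infty\cdot S=0$, so $F_\infty$ and $G_\infty$ are non-proportional nef classes. By the Hodge index theorem, $F_\infty\cdot G_\infty>0$. This number is the multiplicity of $S'$ in $F_\infty$, so $S'\subset F_\infty$. For general $c\in\CC$, the closure of $\{g=c\}$ meets $D$ only at a general point of $S'$. Lemma~\ref{lem:line}, applied to $h=g-c$, gives $X\cong\CC^2$, a contradiction.
\end{proof}

\subsection{Two characterizations of the plane}\label{sec:plane}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Clearly~\eqref{pl1} implies~\eqref{pl2} and~\eqref{pl3}. Assume that $X\not\cong\CC^2$, so that $\kbar(X)\in\{1,2\}$. Then~\eqref{pl2} fails, by Proposition~\ref{prop:kappa-one} and Theorem~\ref{thm:main}.

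Suppose that~\eqref{pl3} holds, and let $Y$ be a normal projective surface such that $Y\setminus X$ is an irreducible curve. Choose a completion $(V,D)$ of $X$ which dominates $Y$. If $\kbar(X)=2$, we also require that it dominates $(V_0,D_0)$. If $\kbar(X)=1$, we require that the function $f$ of Proposition~\ref{prop:kappa-one} extends to a morphism $V\to\PP^1$. Let $E_0$ be the strict transform of $Y\setminus X$. All the other components of $D$ are contracted in $Y$.

Let $H$ be the pull-back to $V$ of a general hyperplane section of $Y$. Then $H^2>0$, and $E_0$ is the only component of $D$ which meets $H$. Let $h\in\cO(X)$ be an equation of $H\cap X$, and write its divisor on $V$ as $H-\sum_E n_EE$. From $H^2=n_{E_0}(H\cdot E_0)$ we get $n_{E_0}>0$. Moreover, $\sum_E n_EE$ has intersection number zero with every contracted curve. Each connected component of the contracted locus is negative definite and meets $E_0$. It follows that $n_E>0$ for all $E$.

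If $\kbar(X)=2$, then $P\cdot H>0$ by the Hodge index theorem, so $E_0\subset D_+$. Thus $h$ avoids every branch and has a pole along every component of $D$. This contradicts Theorem~\ref{thm:branch}.

If $\kbar(X)=1$, then $F_\infty\cdot H>0$ for the same reason, so $E_0\subset F_\infty$. Thus $H$ meets $D$ only in $F_\infty\setminus S$, and Lemma~\ref{lem:line} gives $X\cong\CC^2$, again a contradiction.
\end{proof}

\section{Examples of $\QQ$-homology planes}\label{sec:examples}
The purpose of this section is to show that rational acyclicity is not enough in Theorem~\ref{thm:main}. The examples are obtained by cutting a cycle, as in tom Dieck--Petrie~\cite{tDP}, in one of the two nodal fibers of a cubic polynomial.

\begin{prop}\label{prop:examples}
For every sufficiently large $m$, there is a $\QQ$-homology plane $X_m$ of log general type, with $H_1(X_m,\ZZ)\cong\ZZ/m\ZZ$, which contains infinitely many curves with one place at infinity and admits a non-constant morphism $\CC\to X_m$.
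\end{prop}

\begin{proof}
Consider $f=y^2-x^3+3x$. All its fibers have one place at infinity, and those over $2$ and $-2$ are nodal. Resolving the base points of this pencil of cubics gives a completion $(V_1,D_1)$ of $\CC^2$, where $V_1$ is a rational elliptic surface. The boundary $D_1$ consists of a section and the reduced fiber over $\infty$, and $K_{V_1}\sim-F$, where $F$ is the class of a fiber.

Blow up the node of the fiber over $2$, and denote the exceptional curve by $R_2$. For $k=2,\dots,m-1$, blow up one intersection point of $R_k$ with the strict transform of that fiber, and denote the new exceptional curve by $R_{k+1}$. On the resulting surface $V$, the fiber over $2$ is the cycle
$$
\Gamma+2R_2+3R_3+\dots+mR_m,
$$
where $\Gamma$ is the strict transform of the nodal cubic. Let
$$
D:=D_1+\Gamma+R_2+\dots+R_{m-1},\qquad X_m:=V\setminus D.
$$
The curve $D$ is a tree of smooth rational curves. The components of $D_1$ and the curves $R_2,\dots,R_m$ form a basis of $\Pic(V)$. Hence the components of $D$ are independent, and the quotient of $\Pic(V)$ by their span is $\ZZ/m\ZZ$. By Lefschetz duality and the exact sequence of the pair $(V,D)$, we get $H_1(X_m,\ZZ)\cong\ZZ/m\ZZ$ and $H_i(X_m,\ZZ)=0$ for $i\geq 2$.

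Each blow-up is centered at a node of the reduced fiber, so $K_V+\Gamma+R_2+\dots+R_m\sim 0$. Therefore
$$
K_V+D\sim D_1-R_m=\left(D_1-\tfrac1m F\right)+\tfrac1m\left(F-mR_m\right).
$$
The class $F-mR_m$ is effective. The divisor $D_1$ is big on $V_1$, since it has the same support as the pull-back of the line at infinity. Bigness is an open condition, so $D_1-\frac1mF$ is big for $m$ large. For such $m$, we conclude that $\kbar(X_m)=2$.

Finally, $X_m$ contains the fibers $\{f=t\}$, $t\neq 2$, as closed curves. The fiber over $-2$ is the image of the morphism $s\mapsto(s^2+2,\ s^3+3s)$.
\end{proof}

\begin{rem}
The form $dx\wedge dy$ vanishes to order $m-1$ along the curve $R_m\cap X_m$, whose class generates $\Pic(X_m)\cong\ZZ/m\ZZ$. Thus the canonical bundle of $X_m$ is non-trivial, and the form $\omega$ of section~\ref{sec:periods} has no counterpart on $X_m$.
\end{rem}

\end{document}
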